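\documentclass[12pt,leqno]{amsart}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tbar}{\vert\kern-0.25ex\vert\kern-0.25ex\vert}
\newcommand{\nnorm}[1]{\mathopen{\tbar}#1\mathclose{\tbar}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cspan}{\overline{span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

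\title{Order units and Daugavet renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller, Langemets, Perreau and Veeorg proved that a Banach space with a weakly null unconditional basis has an equivalent norm for which the first basis vector is a super Daugavet point and the first coordinate functional is a weak$^*$ super Daugavet point. We give a short proof of this theorem. The norm and its dual are both order unit norms, so one application of the intermediate value theorem gives both assertions. The same lemma shows that every Banach space containing an unconditional basic sequence, and $\ell_1$ in particular, can be renormed with a super Daugavet point.
\end{abstract}

\maketitle

\section{Introduction}

This note is about equivalent norms for which a given point has the Daugavet property in the pointwise sense of \cite{AHLP,MPRZ}. All spaces are real. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a normed space $X$. Subspaces of $X^*$ carry the dual norm and the topology induced by $\sigma(X^*,X)$, which we call their weak$^*$ topology.

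\begin{definition}[\cite{MPRZ,HLPV}]
Let $X$ be a Banach space and let $E$ be a subspace of $X^*$.
\begin{enumerate}
\item A vector $x\in S_X$ is a \emph{super Daugavet point} if, for each $\eps>0$, every non-empty relatively weakly open subset of $B_X$ contains some $y$ with $\norm{x-y}>2-\eps$.
\item A functional $f\in S_E$ is a \emph{weak$^*$ super Daugavet point} in $E$ if, for each $\eps>0$, every non-empty relatively weak$^*$ open subset of $B_E$ contains some $g$ with $\norm{f-g}>2-\eps$.
\end{enumerate}
\end{definition}

Testing (i) only on slices gives the \emph{Daugavet points} of \cite{AHLP}, and testing it only on neighborhoods of $x$ gives the \emph{super $\Delta$-points} of \cite{MPRZ}. By modifying a norm from \cite{DKR}, Abrahamsen et al.\ \cite{AALMPPV} renormed $\ell_2$ with a super $\Delta$-point. They also showed that $\ell_1$ can be renormed with a Daugavet point. The first reflexive spaces with a Daugavet point came from the following theorem of Haller, Langemets, Perreau and Veeorg, and our purpose is to give it a simpler proof.

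\begin{theorem}[{\cite[Theorem~1.2]{HLPV}}]\label{thm:main}
Suppose that $(e_n)$ is a weakly null unconditional basis of an infinite dimensional Banach space $X$. Let $(e_n^*)$ be its coordinate functionals, and put $E:=\cspan\{e_n^*\}$. Then $X$ has an equivalent norm $\nnorm{\cdot}$ for which
\begin{enumerate}
\item $e_1$ is a super Daugavet point in $(X,\nnorm{\cdot})$;
\item $e_1^*$ is a weak$^*$ super Daugavet point in $(E,\nnorm{\cdot})$.
\end{enumerate}
For the unit vector basis of $\ell_2$, this makes $e_1$ a super Daugavet point both for $\nnorm{\cdot}$ and for the dual norm.
\end{theorem}

As in \cite{HLPV}, where the proof begins by normalizing the basis, it is understood that $\inf_n\norm{e_n}>0$. Theorem~\ref{thm:general} below shows that this convention is immaterial.

In \cite{HLPV}, the new unit ball is defined as a closed convex hull. The authors compute the dual norm, decompose the finitely supported functionals, describe the unit ball of $E$, and dualize once more to get a formula for the norm of $X$. They then prove (i) and (ii) by two separate constructions with disjointly supported vectors, each followed by a density argument.

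We keep their norm, and their idea of moving a point along $e_n$ by an amount chosen by continuity. What we add is the observation that this norm and its dual have the same form, $\max\{p(z),p(-z)\}$, where $p$ is sublinear and increases by $1$ when the distinguished point is added to $z$. For such a norm, a one-variable argument applies to every point of the unit ball. Thus a single lemma proves (i) and (ii). We need no coordinate formula for the dual norm, no description of the dual ball, and no approximation by finitely supported vectors.

Since the lemma does not involve a basis, it also yields a stronger result.

\begin{theorem}\label{thm:general}
Let $(e_n)$ be an unconditional basic sequence in a Banach space $X$.
\begin{enumerate}
\item The space $X$ has an equivalent norm with a super Daugavet point.
\item If $x\mapsto\sum_n e_n^*(x)e_n$ is a bounded projection of $X$ onto $\cspan\{e_n\}$, then $X$ has an equivalent norm satisfying both assertions of Theorem~\ref{thm:main}, with $E:=\cspan\{e_n^*\}$.
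\end{enumerate}
\end{theorem}

In particular, $\ell_1$ can be renormed with a super Daugavet point. This was asked in \cite[Question~4.17]{HLPV}, and for super $\Delta$-points in \cite[Remark~4.3]{AALMPPV}; we know of no earlier answer. Part (ii) removes weak nullity from Theorem~\ref{thm:main}, and replaces the Daugavet points of \cite[Theorem~1.3]{HLPV} by super Daugavet points.

The note is organized as follows. Section~\ref{sec:units} contains the lemma and its dual form. Theorem~\ref{thm:main} is deduced in Subsection~\ref{subsec:main}. Subsection~\ref{subsec:general}, which is not needed for that proof, is devoted to Theorem~\ref{thm:general}. Our terminology for bases is that of \cite{AK}.

\section{Order units and super Daugavet points}\label{sec:units}

Recall that a real function $p$ on a vector space is \emph{sublinear} if it is subadditive and $p(sz)=sp(z)$ for all $s\geq0$. It may take negative values.

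The model for the next lemma is a space of bounded functions, with $e=1$ and $p(z)=\sup z$. Given $-1\leq z\leq1$, we add to $z$ a growing multiple of a non-positive function until the infimum reaches $-1$. The resulting function is still in the unit ball, and its distance to $e$ is $2$.

\begin{lemma}\label{lem:key}
Let $Z$ be a normed space, let $e\in Z$, and let $p\colon Z\to\R$ be a sublinear function such that
\begin{equation}\label{eq:unit}
\norm{z}=\max\{p(z),p(-z)\}\quad\text{and}\quad p(z+e)=p(z)+1\qquad(z\in Z).
\end{equation}
Let $(u_\alpha)$ be a net in $S_Z$ such that $p(u_\alpha)\leq0$ for all $\alpha$, and $u_\alpha\to0$ in some vector topology $\tau$ on $Z$. Then $\norm{e}=1$, and every $z\in B_Z$ is the $\tau$-limit of a net $(z_\alpha)$ in $S_Z$ with $\norm{e-z_\alpha}=2$ for all $\alpha$. In particular, if $\tau$ is the weak topology, then $e$ is a super Daugavet point.
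\end{lemma}

\begin{proof}
Since $p(0)=0$, we have $p(\pm e)=\pm1$, so $\norm{e}=1$. Since $\norm{u_\alpha}=1$ and $p(u_\alpha)\leq0$, we have $p(-u_\alpha)=1$. Also, $p$ is continuous, being sublinear and dominated by the norm.

Let $z\in B_Z$. Then
\begin{equation*}
p(-z)\leq1\quad\text{and}\quad p(-z-2u_\alpha)\geq p(-2u_\alpha)-p(z)\geq1,
\end{equation*}
so there is $s_\alpha\in[0,2]$ for which $z_\alpha:=z+s_\alpha u_\alpha$ satisfies $p(-z_\alpha)=1$. As $p(z_\alpha)\leq p(z)+s_\alpha p(u_\alpha)\leq1$, we get $\norm{z_\alpha}=1$, and
\begin{equation*}
2\geq\norm{e-z_\alpha}\geq p(e-z_\alpha)=1+p(-z_\alpha)=2.
\end{equation*}
Finally, $z_\alpha\to z$ in $\tau$ because $(s_\alpha)$ is bounded.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $X$ be a Banach space with $B_X=\conv(K\cup-K)$ for some set $K$. Suppose that a subspace $E$ of $X^*$ contains a functional $e^*$ equal to $1$ on $K$, and a weak$^*$ null sequence $(f_n)$ with $f_n(K)=[0,1]$ for all $n$. Then $e^*$ is a weak$^*$ super Daugavet point in $E$.
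\end{corollary}

\begin{proof}
For $f\in E$ we have $\norm{f}=\sup_K\abs{f}$. Hence $p(f):=\sup_K f$ satisfies \eqref{eq:unit} with $e:=e^*$, and Lemma~\ref{lem:key} applies to $u_n:=-f_n$ and the weak$^*$ topology.
\end{proof}

\begin{remark}
Condition \eqref{eq:unit} says that $\norm{\cdot}$ is the order unit norm given by $e$ and the cone $\{z:p(-z)\leq0\}$. The proof of Corollary~\ref{cor:dual} is an instance of the classical fact that the dual of a base norm is an order unit norm; see \cite[Chapter~II]{Alfsen}. For the constant function $1$ in an infinite dimensional $C(K)$-space, the super Daugavet condition is known from \cite[Corollary~4.3]{MPRZ}. A vector $e$ as in \eqref{eq:unit} is a spear vector, and spear vectors are compared with diametral points in \cite{LLMPR}.
\end{remark}

\section{Renormings}

\subsection{Weakly null unconditional bases}\label{subsec:main}

A basis $(e_n)$ is \emph{$1$-unconditional} if $\norm{\sum a_ne_n}\leq\norm{\sum b_ne_n}$ whenever $\abs{a_n}\leq\abs{b_n}$ for all $n$. Every unconditional basis is $1$-unconditional for an equivalent norm \cite[Section~3.1]{AK}.

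\begin{proof}[Proof of Theorem~\ref{thm:main}]
After renorming $X$ and rescaling the vectors $e_n$ with $n\geq2$, we may assume that $(e_n)$ is $1$-unconditional and normalized. Put $Y:=\cspan\{e_n:n\geq2\}$. For $y\in Y$, let $y_+$ and $y_-$ be the coordinatewise positive and negative parts of $y$, so that $y=y_+-y_-$. For $x=te_1+y$ with $t\in\R$ and $y\in Y$, define $p(x):=t+\norm{y_-}$ and
\begin{equation}\label{eq:norm}
\nnorm{x}:=\max\{p(x),p(-x)\}=\max\{t+\norm{y_-},\,-t+\norm{y_+}\}.
\end{equation}
The function $p$ is sublinear, because $0\leq(y+y')_-\leq y_-+y'_-$ coordinatewise. Moreover, $p(x)+p(-x)\geq\norm{y}$, and so
\begin{equation*}
\max\{\abs{t},\tfrac12\norm{y}\}\leq\nnorm{x}\leq\abs{t}+\norm{y}.
\end{equation*}
Hence $\nnorm{\cdot}$ is an equivalent norm on $X$.

(i) We have $p(x+e_1)=p(x)+1$ for all $x\in X$. The weakly null sequence $(e_n)_{n\geq2}$ satisfies $\nnorm{e_n}=1$ and $p(e_n)=0$. By Lemma~\ref{lem:key}, $e_1$ is a super Daugavet point.

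(ii) Let $B_Y^+$ be the set of vectors in $B_Y$ with non-negative coordinates, and let $K:=e_1+2B_Y^+$. By \eqref{eq:norm}, $K$ is contained in the new unit ball. Conversely, suppose that $\nnorm{te_1+y}\leq1$, and put $\lambda:=(1+t)/2\in[0,1]$. By \eqref{eq:norm}, $\norm{y_+}\leq2\lambda$ and $\norm{y_-}\leq2(1-\lambda)$. So $y_+=2\lambda v$ and $y_-=2(1-\lambda)v'$ for some $v,v'\in B_Y^+$, and
\begin{equation}\label{eq:split}
te_1+y=\lambda(e_1+2v)-(1-\lambda)(e_1+2v').
\end{equation}
The new unit ball is therefore $\conv(K\cup-K)$. Now $e_1^*=1$ on $K$, and $\frac12e_n^*(K)=[0,1]$ for $n\geq2$. The sequence $(e_n^*)$ is weak$^*$ null, since $(e_n)$ is a normalized basis. By Corollary~\ref{cor:dual}, $e_1^*$ is a weak$^*$ super Daugavet point in $(E,\nnorm{\cdot})$.

If $X=\ell_2$, then $E=X^*$ and its weak and weak$^*$ topologies agree, which gives the last assertion.
\end{proof}

\begin{remark}
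\leavevmode
\begin{enumerate}
\item The equality $B_{(X,\nnorm{\cdot})}=\conv(K\cup-K)$ shows that $\nnorm{\cdot}$ is indeed the norm of \cite{HLPV}. Our definition \eqref{eq:norm} is a reduced form of the four-term formula obtained in \cite[Lemma~4.3]{HLPV}. The decomposition \eqref{eq:split} also occurs in that paper, where it serves to prove assertion (i).
\item Since we applied Lemma~\ref{lem:key} to a sequence, every point of the new unit ball is the weak limit of a \emph{sequence} of unit vectors at distance exactly $2$ from $e_1$. A sequential version was announced in \cite[Remark~4.7]{HLPV} as requiring further technical work. The proof of (ii) is sequential too, and it applies without change to $X^*$ in place of $E$.
\end{enumerate}
\end{remark}

\subsection{Unconditional basic sequences}\label{subsec:general}

Lemma~\ref{lem:key} allows nets, so it can also be used in spaces with the Schur property. The following standard argument provides the nets we need.

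\begin{lemma}\label{lem:net}
If a Banach space $X$ contains an unconditional basic sequence, then it contains a normalized unconditional basic sequence with $0$ in its weak closure.
\end{lemma}

\begin{proof}
Let $(x_n)$ be a normalized basic sequence in $X$ with unconditional constant $C$. If it is weakly null, we are done. Otherwise, after passing to a subsequence, there are $f\in S_{X^*}$ and $\delta>0$ with $f(x_n)\geq\delta$ for all $n$. Then $\delta\sum\abs{a_n}\leq C\norm{\sum a_nx_n}$ for all finitely supported $(a_n)$, so $\ell_1$ embeds into $X$.

By Khintchine's inequality (see \cite{AK}), the quantity $2^{-k}\sum_{\theta\in\{-1,1\}^k}\abs{\sum_{i=1}^k\theta_ia_i}$ is equivalent to $(\sum_{i=1}^ka_i^2)^{1/2}$, with constants independent of $k$. Hence $G:=(\bigoplus_k\ell_2^k)_{\ell_1}$ embeds into $\ell_1$, and thus into $X$. The unit vectors $g_{k,i}$, $1\leq i\leq k$, form an unconditional basis of $G$. Given $f_1,\dots,f_m\in B_{G^*}$ and $k\geq1$, we have
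\begin{equation*}
\sum_{i=1}^k\sum_{j=1}^m f_j(g_{k,i})^2\leq m,
\end{equation*}
so $\max_j\abs{f_j(g_{k,i})}\leq\sqrt{m/k}$ for some $i$. As $k$ is arbitrary, $0$ is in the weak closure of this basis. Its image in $X$, once normalized, is the required sequence.
\end{proof}

In \eqref{eq:norm}, $\norm{y_-}$ is the distance from $y$ to the positive cone of the basis. Written in this way, the formula makes sense for a basic sequence that is not complemented.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Let $(v_n)$ be given by Lemma~\ref{lem:net}. By the Hahn--Banach theorem, $X=\R v_1\oplus H$ for a closed hyperplane $H$ containing $\{v_n:n\geq2\}$. Let $P\subset H$ be the cone of finite non-negative combinations of these vectors. For $x=tv_1+y$ with $y\in H$, put
\begin{equation*}
p(x):=t+\dist(y,P)\quad\text{and}\quad\nnorm{x}:=\max\{p(x),p(-x)\}.
\end{equation*}
Since $P$ is a convex cone, $p$ is sublinear. Clearly $p(x+v_1)=p(x)+1$ and $\abs{t}\leq\nnorm{x}\leq\abs{t}+\norm{y}$. By unconditionality, there is $C$ such that $\norm{a}\leq C\norm{a+b}$ for all $a,b\in P$. For such $a$ and $b$,
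\begin{equation*}
\norm{y}\leq\norm{y-a}+C\norm{a+b}\leq(1+C)\bigl(\norm{y-a}+\norm{y+b}\bigr).
\end{equation*}
Taking the infimum over $a$ and $b$ gives $\norm{y}\leq(1+C)(p(x)+p(-x))\leq2(1+C)\nnorm{x}$. So $\nnorm{\cdot}$ is an equivalent norm. The set $\{v_n/\nnorm{v_n}:n\geq2\}$ contains a weakly null net, and $p$ vanishes on it. By Lemma~\ref{lem:key}, $v_1$ is a super Daugavet point.

(ii) We use part (i) on the even coordinates and the norm \eqref{eq:norm} on the odd ones. Since $\cspan\{e_n\}$ is complemented, we may again assume that $(e_n)$ is $1$-unconditional and normalized. Then $X=\R e_1\oplus Y\oplus W$, where now
\begin{equation*}
Y:=\cspan\{e_{2n+1}:n\geq1\}\quad\text{and}\quad W:=\bigcap_{n\geq1}\ker e_{2n-1}^*.
\end{equation*}
As $W$ contains $(e_{2n})$, part (i) gives an equivalent norm $N$ on $W$ with a super Daugavet point $w_0$. Put $e:=e_1-w_0$, so that $X=\R e\oplus Y\oplus W$. For $t\in\R$, $y\in Y$ and $w\in W$, let
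\begin{equation*}
\nnorm{te+y+w}:=\max\{t+\norm{y_-},\,-t+\norm{y_+},\,N(w)\}.
\end{equation*}
This is an equivalent norm by the argument following \eqref{eq:norm}, and $e_1=e+w_0$ has norm one.

Let $V$ be a relatively weakly open subset of the new unit ball, let $te+y+w\in V$, and let $\eps>0$. The set $\{w'\in W:te+y+w'\in V\}$ is non-empty and relatively weakly open in $B_{(W,N)}$. Hence it contains some $w'$ with
\begin{equation*}
\nnorm{e_1-(te+y+w')}\geq N(w_0-w')>2-\eps.
\end{equation*}
So $e_1$ is a super Daugavet point.

Next, the set $K:=e+2B_Y^++B_{(W,N)}$ is contained in the new unit ball. If $\nnorm{te+y+w}\leq1$ and $\lambda,v,v'$ are chosen as in \eqref{eq:split}, then
\begin{equation*}
te+y+w=\lambda(e+2v+w)-(1-\lambda)(e+2v'-w).
\end{equation*}
So the new unit ball is $\conv(K\cup-K)$. We have $e_1^*=1$ on $K$ and $\frac12e_{2n+1}^*(K)=[0,1]$ for $n\geq1$, and $(e_n^*)$ is weak$^*$ null. Corollary~\ref{cor:dual} completes the proof.
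\end{proof}

It is asked in \cite[Question~4.12]{HLPV} whether all infinite dimensional Banach spaces admit a renorming with a Daugavet point. Theorem~\ref{thm:general} reduces this to the following case, which we leave open.

\begin{question}
If an infinite dimensional Banach space contains no unconditional basic sequence, must it have an equivalent norm with a Daugavet point?
\end{question}

\end{document}
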